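\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\rest}{\upharpoonright}
\newcommand{\K}{\mathbb{K}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\gS}{\mathrm{gS}}
\newcommand{\gtp}{\mathrm{gtp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title{The exact large cardinal strength of tameness in AECs}
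\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary infinite cardinals $\sigma<\kappa\leq\lambda$, we prove that all abstract elementary classes with L\"owenheim-Skolem number at most $\sigma$ are $(<\kappa,\lambda)$-tame if and only if $2^\sigma<\kappa$ and $L_{\sigma^+,\omega}$ is $(\kappa,\lambda)$-compact. This removes the cardinal arithmetic from a theorem of Boney and Unger. It is enough to test one class with amalgamation, or one class that is stable in every cardinal $\geq\sigma$. In particular, the eventual tameness of stable AECs is a large cardinal axiom. For superstable AECs with amalgamation it is not: if $V=L$, then all of them are tame.
\end{abstract}

\maketitle

\section{Introduction}

The classification theory of Abstract Elementary Classes (AECs) grew up around Shelah's Categoricity Conjecture. Much of it rests on tameness, the property isolated by Grossberg and VanDieren \cite{GV} that distinct Galois types already differ over a small submodel. A ZFC proof of the eventual form of the conjecture has recently been announced \cite{OAI}. Tameness itself, however, is tied to large cardinals. Boney \cite{Bo} showed that an AEC with L\"owenheim-Skolem number below a strongly compact $\kappa$ is $<\kappa$-tame, and Boney and Unger found the following converse.

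\begin{fact}[\cite{BU}]\label{bu}
Suppose that $\kappa$ is uncountable and $\mu^\omega<\kappa$ for all $\mu<\kappa$, and consider the AECs with L\"owenheim-Skolem number below $\kappa$. If all of them are $(<\kappa,\kappa)$-tame and $\kappa^{<\kappa}=\kappa$, then $\kappa$ is almost weakly compact. If all are $\kappa$-local, then $\kappa$ is almost measurable. If all are $<\kappa$-tame, then $\kappa$ is almost strongly compact.
\end{fact}

They left open whether the cardinal arithmetic is needed. Since their classes are unstable, they also left open whether stability implies eventual tameness in ZFC. The arithmetic is not needed, and stable classes already produce the large cardinals. Both facts come from an exact description of every instance of tameness. Say that $L_{\sigma^+,\omega}$ is \emph{$(\kappa,\lambda)$-compact} if a set of at most $\lambda$ of its sentences has a model whenever all its subsets of size less than $\kappa$ do.

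\begin{theoremA}
For each infinite $\sigma$ there are AECs $\K_\sigma$ and $\St_\sigma$ with L\"owenheim-Skolem number $\sigma$ such that $\K_\sigma$ has amalgamation, joint embedding and no maximal models, $\St_\sigma$ is stable in every cardinal $\geq\sigma$, and the following are equivalent whenever $\sigma<\kappa\leq\lambda$.
\begin{enumerate}
\item Every AEC $\K$ with $\LS(\K)\leq\sigma$ is $(<\kappa,\lambda)$-tame.
\item $\K_\sigma$ is $(<\kappa,\lambda)$-tame.
\item $\St_\sigma$ is $(<\kappa,\lambda)$-tame.
\item $2^\sigma<\kappa$ and $L_{\sigma^+,\omega}$ is $(\kappa,\lambda)$-compact.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
Let $\kappa$ be any uncountable cardinal, and consider the AECs with L\"owenheim-Skolem number below $\kappa$.
\begin{enumerate}
\item $\kappa$ is regular and all of them are $(<\kappa,\kappa)$-tame if and only if $\kappa$ is an almost weakly compact limit cardinal.
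\item All of them are $\kappa$-local if and only if $\kappa$ is an almost measurable limit cardinal.
\item All of them are $<\kappa$-tame if and only if $\kappa$ is an almost strongly compact limit cardinal.
\end{enumerate}
In each case $\kappa$ is a strong limit. The equivalences remain true if we consider only classes with amalgamation, joint embedding and no maximal models, or only classes $\K$ that are stable in every cardinal $\geq\LS(\K)$.
\end{theoremB}

This line of work begins with Shelah \cite{Sh932}, to whom part (2) for classes with amalgamation should be credited. He states it for every L\"owenheim-Skolem number $\sigma$, using a group of size $\sigma^\omega$; the corrected proof in \cite{BU} assumes $\sigma^\omega=\sigma$. Boney and Lieberman \cite{BL} refined Fact \ref{bu} to a level-by-level equivalence, again under arithmetic assumptions. More recently, Herden, Mazari-Armida and Walton \cite{HMW} found non-tame classes of abelian groups. One of these is stable and not $<\aleph_0$-tame, but it is $\aleph_0$-tame.

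The proof has three steps. Section \ref{lc} codes ultrafilters as solutions of systems of constraints. Section \ref{models} builds $\K_\sigma$ and $\St_\sigma$, in which a system has a solution exactly when two Galois types over it are equal. Section \ref{aec} assembles the equivalences. The examples in \cite{Sh932, BU} code a mod $2$ version of the ultrafilter problem, and countable closure is used to get back to an ultrafilter. Our classes code an arbitrary system directly, so that step disappears.

The class $\St_\sigma$ does not have amalgamation, so one would like to know whether Theorem B survives when amalgamation and good stability behavior are demanded together. Section \ref{strength} shows that it does not for the standard notion of superstability.

\begin{theoremC}
Assume $V=L$. If $\K$ has amalgamation, $\mu\geq\LS(\K)$, and $\K$ is $\lambda$-superstable for every $\lambda\geq\mu$, then $\K$ is $\mu$-tame.
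\end{theoremC}

The closest earlier result we know is Vasey's \cite{Va2}, which uses weak diamond and good frames in two successive cardinals to get tameness between those cardinals for types over saturated models. Theorem C covers all models of all sizes. We do not settle the case of classes with amalgamation that are merely stable; see Question \ref{q}.

We refer to \cite{Ba} for AECs and to \cite{Ka} for large cardinals. As usual, $\LS(\K)$ is infinite and bounds the size of the language, and equality of Galois types is the transitive closure of the relation given by amalgamation.

\section{Large cardinals and systems}\label{lc}

We use the large cardinal notions of \cite[Definition 2.1]{BU}.

\begin{definition}
Let $\kappa$ be uncountable.
\begin{enumerate}
\item $\kappa$ is $\delta$-weakly compact if each field $\A\subseteq\mathcal{P}(\kappa)$ of size $\kappa$ is measured by some nonprincipal, uniform, $\delta$-complete filter on $\kappa$.
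\item $\kappa$ is $\delta$-measurable if it carries a uniform $\delta$-complete ultrafilter.
\item $\kappa$ is $(\delta,\infty)$-strongly compact if $\mathcal{P}_\kappa\lambda$ carries a fine $\delta$-complete ultrafilter for every $\lambda\geq\kappa$.
\end{enumerate}
It is almost weakly compact, almost measurable or almost strongly compact if it has the corresponding property for every $\delta<\kappa$.
\end{definition}

Fix an infinite cardinal $\sigma$. An ultrafilter $U$ on $D$ \emph{decides} a function with domain $D$ if the function is constant on a member of $U$. If $A_\xi\in U$ for $\xi<\sigma$ and $U$ decides the function $D\to{}^\sigma2$ that records membership in these sets, then $\bigcap_\xi A_\xi\in U$. Hence $U$ is $\sigma^+$-complete exactly when it decides all functions into ${}^\sigma2$. The next principle limits the number of functions.

\begin{definition}
For $\sigma<\kappa\leq\lambda$, let $\star(\sigma,\kappa,\lambda)$ say that for every family $\F$ of at most $\lambda$ functions $\mathcal{P}_\kappa\lambda\to{}^\sigma2$, some fine ultrafilter on $\mathcal{P}_\kappa\lambda$ decides every member of $\F$.
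\end{definition}

Splitting $\sigma$ into two copies of itself, we view each $x\in{}^\sigma2$ as a pair $(x',x'')$ of members of ${}^\sigma2$. Fix a well-ordering $\lhd$ of ${}^\sigma2$ of order type $2^\sigma+1$, and define nonempty subsets of ${}^\sigma2$ by
\[W_0=\{x\mid x(0)\neq x(1)\},\quad W_1=\{x\mid \exists\xi\ x(\xi)=1\},\quad W_2=\{x\mid x'\lhd x''\}.\]

\begin{definition}
A \emph{system} $S=(C,E)$ consists of a set $C$ of \emph{blocks} and a set $E$ of \emph{links}. Each block $c$ is assigned a set $W_c\in\{W_0,W_1,W_2\}$. Each link is assigned an ordered pair of \emph{ends} $(c,\xi),(d,\eta)\in C\times\sigma$. A \emph{solution} is a $v\in\prod_{c\in C}W_c$ such that $v(c)(\xi)=v(d)(\eta)$ whenever $(c,\xi),(d,\eta)$ are the ends of a link.
\end{definition}

We regard a system as a structure in a language of size $\sigma$. Two functions $E\to C$ give the blocks at the ends of a link, and unary predicates give the remaining data. A subsystem is a substructure.

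Systems are conveniently described with Boolean variables. A \emph{condition} is an expression $\seq{x_\xi\mid\xi<\sigma}\in W_k$, in which variables may repeat. Thus $x\neq y$, $x=1$, $\bar x\lhd\bar y$, and nonempty disjunctions of at most $\sigma$ variables are all conditions. For a set $T$ of conditions, let $S(T)$ be the system that has the members of $T$ as blocks and one link for each pair of places holding the same variable. Then $S(T)$ is solvable if and only if $T$ is satisfiable, and $|S(T)|\leq|T|+\sigma$. The map $T\mapsto S(T)$ preserves inclusions and unions of chains, and a subsystem of $S(T)$ with set of blocks $T'$ is contained in $S(T')$.

\begin{claim}\label{small}
If $\sigma<\kappa\leq2^\sigma$, then there is an unsatisfiable set of $\kappa$ conditions whose subsets of size less than $\kappa$ are satisfiable.
\end{claim}

\begin{proof}
Let $w^*$ have exactly $\kappa$ predecessors under $\lhd$. Take the conditions $x^0_\xi\neq x^1_\xi$, $y^0_\xi\neq y^1_\xi$ and $y_\xi^{w^*(\xi)}=1$ for $\xi<\sigma$, together with $\bar x^1\lhd\bar y^1$. These say that $\bar x^1\lhd w^*$. For each $w\lhd w^*$ add $\bigvee_\xi x_\xi^{1-w(\xi)}$, which says that $\bar x^1\neq w$. The whole set is unsatisfiable, and omitting any one of the last conditions makes it satisfiable.
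\end{proof}

Now let $\F$ be a family of functions from a nonempty set $D$ to ${}^\sigma2$. Let $\A$ be a field of subsets of $D$ that contains $f^{-1}\{w\}$ and $A(f,\xi,i)=\{d\mid f(d)(\xi)=i\}$ for all $f\in\F$, $w\in{}^\sigma2$, $\xi<\sigma$ and $i<2$. For $\G\subseteq\A$, let $T_\G$ consist of the following conditions on variables $x_A$, $A\in\A$:
\begin{itemize}
\item $x_A\neq x_{D\setminus A}$;
\item $x_A\vee x_{A'}\vee x_{A''}$ whenever $A\cup A'\cup A''=D$;
\item $x_{f^{-1}\{w\}}\vee\bigvee_{\xi<\sigma}x_{A(f,\xi,1-w(\xi))}$ for $f\in\F$ and $w\in{}^\sigma2$; and
\item $x_A=1$ for $A\in\G$.
\end{itemize}

\begin{claim}\label{coding}
If some $d\in D$ lies in every member of $\G$, then $T_\G$ is satisfiable. If $T_\G$ is satisfiable, then some ultrafilter on $D$ includes $\G$ and decides every member of $\F$.
\end{claim}

\begin{proof}
For the first statement, let $x_A=1$ exactly when $d\in A$. For the second, let $U_0=\{A\mid x_A=1\}$. This family includes $\G$, contains $D$, and contains exactly one set from each complementary pair. It is closed under intersections, because $D\setminus A$, $D\setminus A'$ and $A\cap A'$ cover $D$. So it extends to an ultrafilter on $D$. Given $f\in\F$, choose $w$ with $A(f,\xi,w(\xi))\in U_0$ for all $\xi$. The third kind of condition gives $f^{-1}\{w\}\in U_0$.
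\end{proof}

Say that \emph{systems are $(\kappa,\lambda)$-compact} if a system of size $\lambda$ is solvable whenever its subsystems of size less than $\kappa$ are. Since we can add unlinked blocks, this also covers systems of size less than $\lambda$.

\begin{corollary}\label{cor-sys}
Let $\sigma<\kappa\leq\lambda$.
\begin{enumerate}
\item If systems are $(\kappa,\lambda)$-compact, then $2^\sigma<\kappa$ and $\star(\sigma,\kappa,\lambda)$ holds.
\item If the union of every continuous $\kappa$-chain of solvable systems is solvable, then some $\sigma^+$-complete ultrafilter on $\kappa$ contains every tail $\kappa\setminus\alpha$, $\alpha<\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Claim \ref{small} gives $2^\sigma<\kappa$. Let $D=\mathcal{P}_\kappa\lambda$ and $|\F|\leq\lambda$, and let $\G$ consist of the sets $\{d\mid\alpha\in d\}$ for $\alpha<\lambda$. Since $2^\sigma<\lambda$, we can take $\A$, and hence $T_\G$, of size $\lambda$. Fewer than $\kappa$ members of $\G$ always have a common point. By Claim \ref{coding} and compactness, $T_\G$ is satisfiable, and it gives the required ultrafilter.

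For (2), let $D=\kappa$ and $\A=\mathcal{P}(\kappa)$, and let $\F$ contain all functions. Apply the hypothesis and Claim \ref{coding} to the chain $\seq{S(T_{\G_i})\mid i<\kappa}$, where $\G_i=\{\kappa\setminus\alpha\mid\alpha<i\}$.
\end{proof}

\section{Model constructions}\label{models}

Both of our classes consist of systems with additional sorts. Sorts are disjoint and may be empty, and we identify a system with its expansion by empty sorts.

\begin{definition}\label{codes}
An AEC \emph{codes systems} if the following hold.
\begin{enumerate}
\item Every system is a model, and its strong submodels are its subsystems.
\item For every system $S$ whose finite subsystems are solvable, there are $p_S,q_S\in\gS(S)$ such that, for each subsystem $S'$, we have $p_S\rest S'=q_S\rest S'$ if and only if $S'$ is solvable.
\end{enumerate}
\end{definition}

We begin with the class that has amalgamation. A model will carry several tentative values for each block. An extension may introduce a new way of assigning values only if it is constant on the old points above each block.

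\begin{definition}\label{cover}
A \emph{cover} of a system $(C,E)$ consists of
\begin{itemize}
\item pairwise disjoint nonempty sets $F_c$ for $c\in C$;
\item a nonempty $L_e\subseteq F_c\times F_d$ for each link $e$ with ends $(c,\xi),(d,\eta)$; and
\item a set $B$ and, for each $b\in B$, a set $E_b\subseteq E$ and a value $b(f)\in W_c$ for every $c\in C$ and $f\in F_c$.
\end{itemize}
We require that
\begin{enumerate}
\item if $e\in E_b$ has ends $(c,\xi),(d,\eta)$ and $(f,g)\in L_e$, then $b(f)(\xi)=b(g)(\eta)$; and
\item for $f,g\in F_c$, the set $\Delta(f,g)=\{b\in B\mid b(f)\neq b(g)\}$ is finite.
\end{enumerate}
A model in $\K_\sigma$ consists of a system, a set $J$, and pairwise disjoint covers of the system indexed by $J$. We let $M\prec N$ if $M$ is a substructure of $N$ and $\Delta^M(f,g)=\Delta^N(f,g)$ whenever the former is defined.
\end{definition}

The language has functions sending each element of a cover to its index in $J$ and each $f\in F_c$ to $c$. It has relations for ``$(f,g)\in L_e$'', ``$e\in E_b$'', and ``$b(f)(\xi)=1$'' for each $\xi<\sigma$. The use of an index sort $J$ comes from Baldwin and Shelah \cite{BS}.

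Coherence and the chain axioms hold because each $\Delta(f,g)$ is unchanged in strong extensions. To find a small strong submodel, close a set under the functions, under $\Delta$, and under witnesses that the sets $F_c$ and $L_e$ are nonempty. Thus $\K_\sigma$ is an AEC with $\LS(\K_\sigma)=\sigma$.

\begin{claim}
$\K_\sigma$ has disjoint amalgamation, joint embedding and no maximal models.
\end{claim}

\begin{proof}
Let $M_0\prec M_1,M_2$ with $M_1\cap M_2=M_0$; superscripts indicate the model. The system and the index set of the amalgam are the unions of those of $M_1$ and $M_2$. We define the cover indexed by $a$.

If $a\in J^\ell\setminus J^0$, start with its cover in $M_\ell$. Put one point with arbitrary values above each new block, put one arbitrary pair in each new $L_e$, and leave the sets $E_b$ unchanged.

If $a\in J^0$, let each of $F_c$, $L_e$, $B$ and $E_b$ be the union of its versions in $M_1$ and $M_2$, reading undefined sets as empty. Only some values remain to be defined. Let $b\in B^1\setminus B^0$ and $c\in C^2$. We make $b$ constant on $F^2_c$. If $c\in C^0$, then $b$ is already constant on $F_c^0$ because $M_0\prec M_1$, and we use that constant. Otherwise we use any element of $W_c$. Treat $B^2\setminus B^0$ symmetrically.

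We check (1). For $b\in B^0$, each instance lies in $M_1$ or in $M_2$. Let $b\in B^1\setminus B^0$ and $e\in E_b$. The only new instances have $(f,g)\in L^2_e$. Then $e\in E^0$, so there is $(f_0,g_0)\in L^0_e$. Since $b(f)=b(f_0)$ and $b(g)=b(g_0)$, the instance follows from (1) in $M_1$. The remaining case is symmetric.

If $f,g\in F^\ell_c$, then $\Delta(f,g)=\Delta^{M_\ell}(f,g)$ by construction. If $f\in F^1_c$ and $g\in F^2_c$, then $c\in C^0$ and $\Delta(f,g)\subseteq\Delta(f,h)\cup\Delta(h,g)$ for any $h\in F^0_c$. So (2) holds and the amalgam strongly extends $M_1$ and $M_2$. Amalgamating over the empty structure gives the other two properties.
\end{proof}

\begin{lemma}\label{Kcodes}
$\K_\sigma$ codes systems.
\end{lemma}

\begin{proof}
Clause (1) of Definition \ref{codes} is clear. Given $S$, we define two extensions with $J=\{a\}$. In $N_p(S)$, each $F_c$ is a singleton $\{f_c\}$, each $L_e$ consists of the only possible pair, and $B=\emptyset$. In $N_q(S)$, we let $F_c=\{c\}\times W_c$, $B=\{b\}$, $E_b=E$ and $b(c,x)=x$. For a link $e$ with ends $(c,\xi),(d,\eta)$, its $L_e$ consists of all $((c,x),(d,y))$ with $x(\xi)=y(\eta)$. This is nonempty because finite subsystems are solvable.

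Let $p_S$ and $q_S$ be the types of $a$ over $S$ in these models. For $S'\subseteq S$ we have $N_p(S')\prec N_p(S)$ and $N_q(S')\prec N_q(S)$. So it suffices to show that $p_S=q_S$ if and only if $S$ is solvable.

If $v$ is a solution, then $f_c\mapsto(c,v(c))$ gives a strong embedding of $N_p(S)$ into $N_q(S)$ that fixes $S$ and $a$. Conversely, if $p_S=q_S$, then amalgamation gives $N\succ N_q(S)$ and a strong embedding $h:N_p(S)\to N$ that fixes $S$ and $a$. By Definition \ref{cover}(1) in $N$, the function $c\mapsto b(h(f_c))$ is a solution.
\end{proof}

We turn to the stable class. Here no single element may remember a solution. We record only a closed set of allowed values for each block. Any two such records have a common weakening, and this keeps the number of types small.

\begin{definition}
Consider structures made of a system, three sets $J$, $P$, $Q$ with no further structure, and a set of \emph{markers}. A function places each marker on a block, and unary predicates label each marker with one finite partial function from $\sigma$ to $2$. For a block $c$ let
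\[K_c=\{x\in{}^\sigma2\mid x\text{ extends the label of no marker on }c\},\]
a closed subset of the compact space ${}^\sigma2$. The structure is \emph{active} if $P$ and $Q$ are both nonempty. It belongs to $\St_\sigma$ if
\begin{enumerate}
\item $J\neq\emptyset$ implies $P\cup Q\neq\emptyset$; and
\item if it is active, then $K_c\subseteq W_c$ for all $c$ and there is a solution in $\prod_cK_c$.
\end{enumerate}
The strong substructure relation is substructure.
\end{definition}

\begin{claim}
$\St_\sigma$ is an AEC with $\LS(\St_\sigma)=\sigma$, and it is stable in every $\lambda\geq\sigma$.
\end{claim}

\begin{proof}
Suppose that the union of a chain is active. Then so is a final segment of the chain. The sets $K_c$ shrink along the chain, so $K_c\subseteq W_c$ in the union. For each active member of the chain, the $v\in({}^\sigma2)^C$ that respect its markers and links form a nonempty closed set. By compactness these sets have a common point. So $\St_\sigma$ is closed under unions of chains.

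To find a small submodel, close a set under the functions, add a point from each of $P$ and $Q$ that is nonempty, and add one marker for each label that occurs on each block retained. This does not change the sets $K_c$. The other axioms are immediate.

For stability, fix $M$ of size $\lambda$. Given $a\in N\succ M$, let $A$ be the substructure generated by $M\cup\{a\}$. It has at most three new elements, and there are at most $\lambda$ possibilities for $(A,a)$ up to isomorphism over $M$. We show that each possibility accounts for at most two types.

If $A$ is not active, then either $A\in\St_\sigma$, or adding one point of $P^N\cup Q^N$ puts it in $\St_\sigma$. The type of $a$ can be computed in this submodel, so there are at most two types.

Suppose that $A$ is active and $N_1,N_2\in\St_\sigma$ extend it. Passing to submodels, we may assume that $N_\ell\setminus A$ consists of markers on blocks of $A$. Form $N_0$ from $A$ by putting a new marker labeled $s$ on $c$ whenever no member of $K_c^{N_1}\cup K_c^{N_2}$ extends $s$. This union is closed and contained in $K^A_c$, so it equals $K_c^{N_0}$. Hence $N_0\in\St_\sigma$. The disjoint union of $N_0$ and $N_\ell$ over $A$ has the same sets $K_c$ as $N_\ell$, so it is also in $\St_\sigma$. Therefore
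\[\gtp(a/M;N_1)=\gtp(a/M;N_0)=\gtp(a/M;N_2).\qedhere\]
\end{proof}

\begin{lemma}\label{Scodes}
$\St_\sigma$ codes systems.
\end{lemma}

\begin{proof}
Let $N_p(S)$ consist of $S$, a point $a\in J$ and a point of $P$. Let $N_q(S)$ consist of $S$, the point $a$ and a point of $Q$. Let $p_S$ and $q_S$ be the types of $a$. As before, it suffices to show that $p_S=q_S$ if and only if $S$ is solvable.

Given a solution $v$, add markers to $N_p(S)\cup N_q(S)$ so that $K_c=\{v(c)\}$ for every $c$. The result is in $\St_\sigma$ and witnesses $p_S=q_S$.

If $S$ is unsolvable, then no model extending it is active. So in every extension with $J\neq\emptyset$, exactly one of $P$ and $Q$ is nonempty. Embeddings between such extensions preserve which one it is. This is therefore an invariant of the type of an element of $J$, and $p_S\neq q_S$.
\end{proof}

\section{Tameness in abstract elementary classes}\label{aec}

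We now prove Theorems A and B.

\begin{definition}
An AEC is \emph{$(<\kappa,\lambda)$-tame} if distinct types over a model of size $\lambda$ differ over some strong submodel of size less than $\kappa$. It is \emph{$<\kappa$-tame} if this holds for all $\lambda\geq\kappa$, \emph{$\mu$-tame} if it is $<\mu^+$-tame, and \emph{eventually tame} if it is $<\kappa$-tame for some $\kappa$. It is \emph{$\kappa$-local} if distinct types over the union of a continuous $\prec$-chain of length $\kappa$ differ over some member of the chain.
\end{definition}

To get tameness from ultrafilters we use the ultraproduct argument of \cite{Bo, Sh932}, keeping count of the functions that have to be decided.

\begin{lemma}\label{los}
Let $\LS(\K)\leq\sigma$, $M\in\K$ and $p,q\in\gS(M)$. Suppose that $M_d\prec M$ and $p\rest M_d=q\rest M_d$ for all $d\in D$. Then there is a family $\F$ of at most $|M|+\sigma$ functions $D\to{}^\sigma2$ with the following property. If some ultrafilter $U$ on $D$ decides every member of $\F$ and contains $\{d\mid m\in M_d\}$ for every $m\in M$, then $p=q$.
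\end{lemma}

\begin{proof}
Write $p=\gtp(a/M;N)$ and $q=\gtp(a'/M;N')$, with $N$ and $N'$ of size at most $|M|+\sigma$. For each $d$ fix a zigzag
\[N=N^0_d\to N^1_d\leftarrow N^2_d\to\cdots\leftarrow N_d^{2n(d)}=N'\]
of strong embeddings over $M_d$ that preserve distinguished points, beginning with $a$ and ending with $a'$. For a large $\theta$, take $H\prec H_\theta$ of size $|M|+\sigma$ that contains these data and the restriction of $\prec$ to submodels of the models involved. We also require $\sigma$, $N$, $N'$ and the language to be subsets of $H$. Let $\F$ consist of the functions $D\to{}^\sigma2$ in $H$.

Let $U$ be as in the statement. It decides every function in $H$ with domain $D$ and at most $2^\sigma$ values. In particular, by shrinking $D$ we may assume that $n(d)=n$ is constant. For a sequence $\vec N=\seq{N_d\mid d\in D}\in H$ of the models involved, let $[\vec N]$ be the substructure of $\prod_dN_d/U$ formed by the classes of functions in $H$.

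Consider the sequences $\vec P\in H$ with $P_d\prec N_d$ and $0<|P_d|\leq\sigma$. Choose in $H$ enumerations $\seq{g_\xi(d)\mid\xi<\sigma}$ of the $P_d$. For $g\in H\cap\prod_dP_d$, the least $\xi$ with $g(d)=g_\xi(d)$ is decided, so $[\vec P]=\{[g_\xi]\mid\xi<\sigma\}$. The atomic diagram of the enumeration is also decided, so $g_\xi(d)\mapsto[g_\xi]$ is an isomorphism $P_d\cong[\vec P]$ for almost all $d$. The same argument for pairs shows that $[\vec P]\prec[\vec P']$ when $P_d\prec P'_d$ for all $d$. Thus $[\vec N]$ is the union of the $\prec$-directed family of the $[\vec P]$, and it lies in $\K$.

A sequence in $H$ of strong embeddings induces a map that carries each $[\vec P]$ onto a strong submodel. By smoothness this map is strong. The diagonal maps on $N$ and $N'$ are strong for the same reason, since each of these models is the directed union of its strong submodels of size at most $\sigma$ that lie in $H$. We obtain a zigzag of strong embeddings
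\[N\to[\vec N^0]\to[\vec N^1]\leftarrow\cdots\leftarrow[\vec N^{2n}]\leftarrow N'\]
that preserves the distinguished points. Each $m\in M$ lies in almost every $M_d$, so $m\mapsto[m]$ maps $M$ into each term and commutes with the arrows. Moving along the zigzag, composition and coherence show that these maps are strong. Hence $p=q$.
\end{proof}

\begin{theorem}\label{main}
For $\sigma<\kappa\leq\lambda$, the four statements of Theorem A are equivalent to each other and to $\star(\sigma,\kappa,\lambda)$.
\end{theorem}

\begin{proof}
Assume $\star(\sigma,\kappa,\lambda)$. For $M$ of size $\lambda$ and $d\in\mathcal{P}_\kappa M$, choose $M_d\prec M$ of size less than $\kappa$ with $d\subseteq M_d$. Lemma \ref{los} then gives (1). Clearly (1) implies (2) and (3). By Lemmas \ref{Kcodes} and \ref{Scodes}, each of these implies that systems are $(\kappa,\lambda)$-compact. By Corollary \ref{cor-sys}, that implies both $2^\sigma<\kappa$ and $\star(\sigma,\kappa,\lambda)$.

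Assume (4). The solvability of a system of size $\lambda$ is expressed by $\lambda$ sentences of $L_{\sigma^+,\omega}$: one for each link, and one saying $v(c)\neq w$ for each block $c$ and each $w\notin W_c$. Fewer than $\kappa$ of these concern a subsystem of size less than $\kappa$. So systems are $(\kappa,\lambda)$-compact.

Finally, assume $\star(\sigma,\kappa,\lambda)$. We have seen that $2^\sigma<\kappa$. Suppose that $\varphi_\alpha\in L_{\sigma^+,\omega}$ for $\alpha<\lambda$ and that $N_d\models\varphi_\alpha$ whenever $\alpha\in d\in\mathcal{P}_\kappa\lambda$. Take $H\prec H_\theta$ of size $\lambda$ that contains $\vec N$, every ordinal $\leq\sigma$, and every symbol and subformula of each $\varphi_\alpha$. Take a fine $U$ that decides the functions $\mathcal{P}_\kappa\lambda\to{}^\sigma2$ in $H$, and form $[\vec N]$ as above. \L o\'s's theorem holds for these subformulas by induction. For a conjunction, the sequence of truth values of the conjuncts is decided. For a quantifier, a function choosing witnesses can be found in $H$. By fineness, $[\vec N]$ satisfies every $\varphi_\alpha$.
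\end{proof}

\begin{corollary}\label{global}
Let $\sigma<\kappa$.
\begin{enumerate}
\item Every AEC $\K$ with $\LS(\K)\leq\sigma$ is $<\kappa$-tame if and only if $\kappa$ is $(\sigma^+,\infty)$-strongly compact.
\item Every AEC $\K$ with $\LS(\K)\leq\sigma$ is $\kappa$-local if and only if some $\sigma^+$-complete ultrafilter on $\kappa$ contains all tails.
\end{enumerate}
In both cases it suffices to test either one of $\K_\sigma$ and $\St_\sigma$.
\end{corollary}

\begin{proof}
The implications from right to left follow from Lemma \ref{los}. Suppose that one of the two classes is $<\kappa$-tame. Given $\lambda\geq\kappa$, let $\lambda'=2^{(\lambda^{<\kappa})}$, which is the number of functions $f:\mathcal{P}_\kappa\lambda\to{}^\sigma2$. Apply $\star(\sigma,\kappa,\lambda')$ to the functions $d\mapsto f(d\cap\lambda)$ and project the ultrafilter to $\mathcal{P}_\kappa\lambda$. The projection is fine and $\sigma^+$-complete. If one of the two classes is $\kappa$-local, then the hypothesis of Corollary \ref{cor-sys}(2) holds because that class codes systems.
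\end{proof}

\begin{proof}[Proof of Theorem B]
Part (3) follows from Corollary \ref{global}(1), and $\kappa$ is a strong limit by Theorem \ref{main}. Part (2) follows from Corollary \ref{global}(2). Indeed, an ultrafilter as in that statement forces $\cf(\kappa)>\sigma$. It also forces $2^\sigma<\kappa$, since it cannot decide an injection. If one exists for every $\sigma<\kappa$, then $\kappa$ is inaccessible and these ultrafilters are uniform.

For (1), first suppose that $\kappa$ is regular and that tameness holds. By Theorem \ref{main}, $\kappa$ is inaccessible and $\star(\sigma,\kappa,\kappa)$ holds for all infinite $\sigma<\kappa$. Let $\A$ be a field on $\kappa$ of size $\kappa$; we may assume that it contains the tails. For each of the $\kappa^\sigma=\kappa$ sequences $\seq{A_\xi\mid\xi<\sigma}$ from $\A$, consider the function on $\mathcal{P}_\kappa\kappa$ that records which $A_\xi$ contain $\sup d$. Take a fine ultrafilter that decides these functions, and let $U$ be its image under $\sup$. Then $U$ contains the tails and every intersection of $\sigma$ members of $U\cap\A$. These intersections generate the required $\sigma^+$-complete filter.

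Conversely, let $\kappa$ be an almost weakly compact limit cardinal. A uniform filter that measures the tails contains them, so it is not $\cf(\kappa)^+$-complete. Hence $\kappa$ is regular. Given $\sigma<\kappa$ and $\kappa$ functions $f:\mathcal{P}_\kappa\kappa\to{}^\sigma2$, take a uniform $\sigma^+$-complete filter that measures the tails and the sets $\{\alpha<\kappa\mid f(\alpha)(\xi)=1\}$. Any ultrafilter extending it, viewed on $\mathcal{P}_\kappa\kappa\supseteq\kappa$, is fine and decides the given functions. So $\star(\sigma,\kappa,\kappa)$ holds.

In all three parts the large cardinal was obtained from the classes $\K_\sigma$ alone or from the classes $\St_\sigma$ alone. This gives the last assertion.
\end{proof}

\begin{corollary}\label{stable}
The following are equivalent.
\begin{enumerate}
\item Every AEC $\K$ that is stable in all cardinals $\geq\LS(\K)$ is eventually tame.
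\item There is a proper class of almost strongly compact cardinals.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\St_\sigma$ is $<\kappa_\sigma$-tame for each $\sigma$, then every uncountable limit cardinal closed under $\sigma\mapsto\kappa_\sigma$ is almost strongly compact by Corollary \ref{global}. The same corollary gives the converse.
\end{proof}

We end the section with some remarks.
\begin{enumerate}
\item The word ``limit'' is needed in Theorem B, since $\aleph_1$ trivially has all three ``almost'' properties. Regularity is needed in part (1), since a singular limit of strongly compact cardinals satisfies the tameness assertion.
\item Boney and Unger ask how much tameness remains after adding $\kappa^+$ subsets to some $\sigma^+$ below a weakly compact $\kappa$. By Theorem A, $(<\kappa,\kappa)$-tameness fails there for L\"owenheim-Skolem number $\sigma^+$.
\item The hypothesis of \cite[Theorem 5.1]{BU} makes $\kappa$ inaccessible, by Theorem B. So \cite[Theorem 4.12]{BU} applies, and $\kappa$ is weakly compact in $V$ and not only in $L$.
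\end{enumerate}

\section{The consistency strength of tameness for superstable classes}\label{strength}

In this section we prove Theorem C. Since $L$ has no measurable cardinals, neither $\K_\sigma$ nor $\St_\sigma$ is eventually tame there. So the theorem shows that Corollary \ref{stable} cannot be extended to superstable classes with amalgamation. The proof is modeled on Shelah's proof that Whitehead groups are free in $L$ \cite{Sh74, Sh75}: it uses diamond at regular cardinals and a compactness argument at singular ones.

A type $t\in\gS(N)$ \emph{$\lambda$-splits} over $P$ if there are $W_1,W_2$ of size $\lambda$ with $P\prec W_\ell\prec N$ and an isomorphism $h:W_1\cong_PW_2$ such that $h(t\rest W_1)\neq t\rest W_2$. A model is \emph{universal over} its submodel $P$ if every extension of $P$ of size $|P|$ embeds into it over $P$.

\begin{definition}[see \cite{VV}]
An AEC $\K$ with amalgamation is \emph{$\lambda$-superstable} if $\lambda\geq\LS(\K)$; $\K_\lambda$ is nonempty, has joint embedding and has no maximal models; $\K$ is stable in $\lambda$; and the following holds. If $\delta<\lambda^+$ is a limit ordinal and $\seq{P_i\mid i<\delta}$ is a chain of models of size $\lambda$ with $P_{i+1}$ universal over $P_i$, then for each type over $\bigcup_iP_i$ there is some $P_i$ over which it does not $\lambda$-split.
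\end{definition}

From now on we assume the hypotheses of Theorem C, and we set $\chi=\mu^+$ and $\nu=\mu^{++}$. We work in a monster model $\mon$. Models are strong submodels of $\mon$ of size at least $\mu$, and ``split'' means ``$\mu$-split''. A map between subsets of $\mon$ is \emph{elementary} if it extends to an automorphism. We write $a\equiv_Ab$ if some automorphism fixes $A$ pointwise and sends $a$ to $b$.

\begin{fact}\label{facts}\
\begin{enumerate}
\item Every model has a universal extension of the same size. For $\lambda>\mu$, a $\lambda$-saturated model is universal over each of its submodels of size less than $\lambda$.
\item For $\lambda\geq\mu$, the $\lambda^+$-saturated models form an AEC with L\"owenheim-Skolem number $\lambda^+$.
\item Suppose that $|P|=\mu$, that $t,t'\in\gS(N)$ do not split over $P$, and that they agree on a submodel universal over $P$. Then they agree on every $W\prec N$ of size $\mu$.
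\item For regular uncountable $\lambda$ there is a function $\Phi$ such that, for every stationary $S\subseteq\lambda$, $\seq{\Phi(\alpha,S\cap\alpha)\mid\alpha\in S}$ is a $\diamondsuit(S)$-sequence.
\end{enumerate}
\end{fact}

Part (1) is standard; see \cite{GV, Ba}. Part (2) is VanDieren's theorem \cite{VD} for classes that are $\lambda$- and $\lambda^+$-superstable and have $\lambda^+$-symmetry, combined with the theorem of VanDieren and Vasey \cite{VV} that superstability in all cardinals $\geq\lambda^+$ gives this symmetry. For (3), enlarge $W$ to contain $P$ and embed it over $P$ into the universal submodel. Part (4) is what Jensen's proof of $\diamondsuit(S)$ in $L$ gives \cite{Je}. There the $\alpha$-th term is the first coordinate of the $<_L$-least pair $(Z,C)$ such that $C$ is club in $\alpha$ and $Z\subseteq\alpha$ is not guessed at any point of $C\cap S$. This recursion consults only $S\cap\alpha$.

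\begin{definition}\
\begin{enumerate}
\item A family of sets \emph{glues} if every map on its union that is elementary on each member is elementary.
\item A \emph{closure function} on $B$ is a map $c:[B]^{<\omega}\to[B]^{\leq\chi}$. A set $X\subseteq B$ is \emph{closed} if $c(u)\subseteq X$ for all finite $u\subseteq X$. The least closed set including $u$ is $\cl(u)$.
\item $(B,c)$ is \emph{$\lambda$-good} if every directed family of closed sets whose union has size less than $\lambda$ glues. $B$ is \emph{good} if $(B,c)$ is $|B|^+$-good for some $c$.
\item For $A\subseteq X\cap B$, write $X\perp_AB$ if any two elementary maps, on $X$ and on $B$, that agree on $A$ extend to a single automorphism.
\end{enumerate}
\end{definition}

The relation $\perp$ is a version for sets of Shelah's uniqueness triples \cite[Chapter II]{ShAEC}. It is invariant under automorphisms, and it persists when $X$ is replaced by a set between $A$ and $X$. To verify it, we may assume that one of the two maps is the identity.

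A directed family of models glues, by the chain axioms. Every model $N$ has a closure function whose closed sets are models: use a directed system $\seq{N_u\mid u\in[N]^{<\omega}}$ of submodels of size $\mu$ with $u\subseteq N_u$. Our aim is to show that $M\cup\{a\}$ is good for every model $M$ and element $a$. The induction needs the following kind of model over a set.

\begin{definition}
Let $N$ be a model and $B\subseteq N$.
\begin{enumerate}
\item $N$ is \emph{atomic} over $B$ if it has a closure function such that $X\perp_{X\cap B}B$ for all closed $X\subseteq N$.
\item $N$ is \emph{prime} over $B$ if every elementary map from $B$ into a $\nu$-saturated model extends to a strong embedding of $N$ into that model.
\item $N$ is \emph{primary} over $B$ if it is $\nu$-saturated, atomic and prime over $B$.
\end{enumerate}
For sets $A\subseteq B$, write $A\unlhd B$ if $Q\perp_AB$ for some $\nu$-saturated model $Q\supseteq A$.
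\end{definition}

A model of size at most $\chi$ is atomic over any subset, since we can make it its own only closed set. It is prime over any subset by Fact \ref{facts}(1). By Fact \ref{facts}(2), a prime model over $B$ has size at most $|B|+\nu$.

\begin{claim}\label{step}
Suppose that $N$ is atomic and prime over $A$, that $A\unlhd B$, and that $B$ is good. Then $N\perp_AB$ and $N\cup B$ is good.
\end{claim}

\begin{proof}
Let $Q$ witness $A\unlhd B$, and let $k:N\to Q$ be a strong embedding over $A$. Then $k[N]\perp_AB$. So some automorphism extends both $k^{-1}$ and $\id_B$, and $N\perp_AB$ by invariance.

Combining three closure functions, we get one on $N\cup B$ such that, for closed $X$, the set $X\cap N$ is a model, $X\cap N\perp_{X\cap A}A$, and $X\cap B$ is closed in the good set $B$. Let $X$ be the union of a directed family of closed sets, and let $f$ be a map on $X$ that is elementary on each of them. Then $X$ is closed, and $f$ is elementary on $X\cap N$ and on $X\cap B$. Extend $f\rest(X\cap B)$ to an elementary map $f'$ on $B$. By atomicity, some elementary map $g$ on $N$ extends $f\rest(X\cap N)$ and $f'\rest A$. Since $N\perp_AB$, some automorphism extends $g$ and $f'$, and hence $f$.
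\end{proof}

A \emph{tower} is a pair of continuous chains $\seq{B_i,N_i\mid i\leq\delta}$, where $N_i\supseteq B_i$ is a model and $N_i\perp_{B_i}B_{i+1}$ for $i<\delta$.

\begin{claim}\label{tower}
Let $\seq{B_i,N_i\mid i\leq\delta}$ be a tower.
\begin{enumerate}
\item If $\delta$ is a limit ordinal, then $\{B_i\mid i<\delta\}$ glues.
\item Suppose that $N_0$ is atomic and prime over $B_0$ and that each $N_{i+1}$ is atomic and prime over $N_i\cup B_{i+1}$, with closure functions $c_0$ and $c_{i+1}$. Then $N_\delta$ is atomic and prime over $B_\delta$. In fact, $X\perp_{X\cap B_\delta}B_\delta$ for every $X\subseteq N_\delta$ such that
\begin{itemize}
\item[$(\dagger)$] $X\cap N_0$ is $c_0$-closed and, for each $i<\delta$, the set $X\cap N_{i+1}$ is either $c_{i+1}$-closed or contained in $N_i$.
\end{itemize}
\end{enumerate}
\end{claim}

\begin{proof}
Let $f$ be a map on $B_\delta$ that is elementary on $B_0$ and on each $B_{i+1}$. In each part we build a continuous chain of strong embeddings $h_i:N_i\to\mon$ extending $f\rest B_i$. We take unions at limits. Given $h_i$, the map $h_i'=h_i\cup(f\rest B_{i+1})$ is elementary, because $N_i\perp_{B_i}B_{i+1}$. For (1), extend $h_i'$ to $N_{i+1}$ in any way. For primeness, if $f$ maps into a $\nu$-saturated $Q$, choose $h_0$ and each $h_{i+1}\supseteq h_i'$ with values in $Q$.

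Now let $X$ satisfy $(\dagger)$, and let $g$ be an elementary map on $X$ that agrees with $f$ on $X\cap B_\delta$. We require in addition that $h_i$ extend $g\rest(X\cap N_i)$. Atomicity of $N_0$ gives $h_0$. The map $h_i'$ agrees with $g$ on $X\cap(N_i\cup B_{i+1})$. If $X\cap N_{i+1}\subseteq N_i$, then any extension of $h_i'$ will do. Otherwise atomicity of $N_{i+1}$ gives $h_{i+1}$. In the end $h_\delta$ extends $f$ and $g$.

Finally, for finite $u\subseteq N_\delta$, let $c(u)$ be the union of $c_0(u\cap N_0)$ and all $c_{i+1}(v)$ such that $v\subseteq u\cap N_{i+1}$ and $u$ meets $N_{i+1}\setminus N_i$. Every $c$-closed set satisfies $(\dagger)$, so $N_\delta$ is atomic over $B_\delta$.
\end{proof}

\begin{claim}\label{build}
Suppose that every good set of size in $[\nu,\lambda)$ has a primary model. Let $\delta$ be a limit ordinal and $\seq{B_i\mid i\leq\delta}$ a continuous chain such that, for $i<\delta$, the set $B_i$ is good of size in $[\nu,\lambda)$ and $B_i\unlhd B_{i+1}$. Then we can successively choose $N_0$ primary over $B_0$ and $N_{i+1}$ primary over $N_i\cup B_{i+1}$, taking unions at limits. Any such choices form a tower, and $N_\delta$ is primary over $B_\delta$.
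\end{claim}

\begin{proof}
Inductively, $N_i$ is atomic and prime over $B_i$ by Claim \ref{tower}, so $|N_i|=|B_i|$. By Claim \ref{step}, $N_i\perp_{B_i}B_{i+1}$ and $N_i\cup B_{i+1}$ is good. This set has size in $[\nu,\lambda)$, so $N_{i+1}$ exists. The union is $\nu$-saturated by Fact \ref{facts}(2).
\end{proof}

The next lemma is the only place where we use $V=L$.

\begin{lemma}\label{regular}
Let $\lambda>\mu$ be regular, and let $\seq{B_\alpha\mid\alpha<\lambda}$ be a continuous chain of sets of size less than $\lambda$ with union $B$. Suppose that
\begin{itemize}
\item $\{B_\alpha\mid\alpha<\delta\}$ glues for every limit $\delta<\lambda$; and
\item $\{A\cap B_\alpha\mid\alpha<\lambda\}$ glues for some $A$ with $B\setminus B_0\subseteq A\subseteq B$.
\end{itemize}
Then there are a club $C\subseteq\lambda$ and a continuous chain $\seq{N_\alpha\mid\alpha\in C}$ of models of size less than $\lambda$, with $\lambda$-saturated union, such that $B_\alpha\subseteq N_\alpha$ and $N_\alpha\perp_{B_\alpha}B_\beta$ whenever $\alpha\in C$ and $\alpha<\beta<\lambda$. Consequently $\{B_\alpha\mid\alpha<\lambda\}$ glues. If $\lambda>\nu$, then $B_\alpha\unlhd B_\beta$ for all $\alpha<\beta$ in some club.
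\end{lemma}

\begin{proof}
Let $M^*$ be a model of size $\lambda$ that is universal over a model of size $\lambda$ including $A$. We build a set $S\subseteq\lambda$, a normal sequence of ordinals $\gamma_\alpha<\lambda$, a continuous chain of models $P_\alpha$ of size less than $\lambda$, and a continuous chain of elementary maps $e_\alpha:B_{\gamma_\alpha}\to P_\alpha$. Start with $\gamma_0=0$ and $e_0=\id$. At limits take unions, which are elementary by the first hypothesis. We enumerate $M^*$ in advance and the $P_\alpha$ as we go, so that sets of ordinals code maps from $P_\alpha$ to $M^*$.

Put $\alpha\in S$ if, for some $\beta>\gamma_\alpha$, there are elementary extensions $e',e''$ of $e_\alpha$ to $B_\beta$ such that no automorphism $k$ over $P_\alpha$ satisfies $ke'=e''$. Suppose that this happens and that $\Phi(\alpha,S\cap\alpha)$ codes a map $h_\alpha:P_\alpha\to M^*$. Call an extension $e$ of $e_\alpha$ to $B_\beta$ \emph{compatible} if some automorphism $h\supseteq h_\alpha$ makes $he$ the identity on $A\cap B_\beta$. If $e'$ and $e''$ were both compatible, via $h'$ and $h''$, then $k=(h'')^{-1}h'$ would fix $P_\alpha$ pointwise. It would satisfy $ke'=e''$ on $A\cap B_\beta$ and on $B_0$, hence on $B_\beta$. So one of them is incompatible. Let it be $e_{\alpha+1}$, with $\gamma_{\alpha+1}=\beta$. In all other cases let $\gamma_{\alpha+1}=\gamma_\alpha+1$ and let $e_{\alpha+1}$ be any elementary extension. Choose $P_{\alpha+1}$ universal over $P_\alpha$ and including the range of $e_{\alpha+1}$.

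Let $e=\bigcup e_\alpha$ and $P=\bigcup P_\alpha$. Then $P$ is $\lambda$-saturated, and $e\rest A$ is elementary by the second hypothesis. By the choice of $M^*$, there is an automorphism $h$ with $h[P]\subseteq M^*$ such that $he$ is the identity on $A$. If $S$ were stationary, then $h_\alpha=h\rest P_\alpha$ for some $\alpha\in S$, and $e_{\alpha+1}$ would be compatible. So there is a club $C$ disjoint from $S$ on which $\gamma_\alpha=\alpha$.

Next we build a continuous chain of strong embeddings $g_\alpha:P_\alpha\to\mon$, for $\alpha\in C$, with $g_\alpha e_\alpha=\id$. The first exists because $e_{\min C}$ is elementary. Given $g_\alpha$, extend it to an automorphism $g$, and let $\beta$ be the next point of $C$. Both $e_\beta$ and $g^{-1}\rest B_\beta$ extend $e_\alpha$. Since $\alpha\notin S$, some automorphism $k$ over $P_\alpha$ satisfies $ke_\beta=g^{-1}\rest B_\beta$. Set $g_\beta=gk\rest P_\beta$.

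Let $N_\alpha=g_\alpha[P_\alpha]$. Transported by $g_\alpha$, the statement $\alpha\notin S$ says that $N_\alpha\perp_{B_\alpha}B_\beta$ for all $\beta>\alpha$. Gluing follows from Claim \ref{tower}(1). If $\lambda>\nu$, then $N_\alpha$ is $\nu$-saturated at the limit points of $C$ of cofinality $\nu$. By Fact \ref{facts}(2), this remains true on the closure of that set of points.
\end{proof}

For singular cardinals we adapt the game proof of Shelah's singular compactness theorem; see Hodges \cite{Ho} and \cite[Chapter IV]{EM}.

\begin{lemma}\label{singular}
Let $\lambda>\nu$ be singular, and suppose that every good set of size in $[\nu,\lambda)$ has a primary model. If $|B|=\lambda$ and $(B,c)$ is $\lambda$-good, then $B$ is the union of a continuous chain $\seq{B_i\mid i<\cf(\lambda)}$ of closed sets of size in $[\nu,\lambda)$ with $B_i\unlhd B_{i+1}$.
\end{lemma}

\begin{proof}
For a cardinal $\rho\in[\nu,\lambda)$, consider the following game of length $\omega$. In round $n$, player I plays $X^n\subseteq B$ of size at most $\rho$. Player II answers with a closed $Y^n\supseteq X^n$ of size $\rho$, such that $Y^{n-1}\unlhd Y^n$ if $n>0$. Player II wins if she can always move.

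Fix a strategy for I. Build a continuous chain $\seq{Z_\alpha\mid\alpha<\rho^+}$ of closed sets of size $\rho$ such that $Z_0$ includes his first move and $Z_{\alpha+1}$ includes his replies to all finite plays in which II uses sets $Z_\beta$ with $\beta\leq\alpha$. Since $\rho^+<\lambda$, Lemma \ref{regular} applies, with $A$ the whole union. So $Z_\alpha\unlhd Z_\beta$ for $\alpha<\beta$ in some club, and II defeats the strategy by playing along this club. The game is closed for II and hence determined, so II has a winning strategy.

Let $\theta=\cf(\lambda)$. Fix a continuous increasing sequence of cardinals $\seq{\rho_i\mid i<\theta}$ cofinal in $\lambda$, with $\rho_0\geq\theta+\nu$. We play the games for all $\rho_i$ at once, with II following winning strategies. The first moves $X^0_i$ are chosen to cover $B$. After II has played the sets $Y^n_i$, we do the following.
\begin{enumerate}
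\item Enumerate each $Y^n_i$ as $\{y^n_{i,\alpha}\mid\alpha<\rho_i\}$.
\item As in Claim \ref{build}, choose $N^n_i$ primary over $N^{n-1}_i\cup Y^n_i$, with closure function $c^n_i$.
\item By Fact \ref{facts}(2), choose a $\nu$-saturated $Q^n_i\prec N^n_{i+1}$ of size at most $\rho_i$ that includes $Q^{n-1}_i$, $Y^n_i\cap N^n_{i+1}$, and $c^m_{i+1}(u)$ for all $m\leq n$ and all finite $u\subseteq Q^{n-1}_i\cap N^m_{i+1}$.
\item Let I play $X^{n+1}_i=(Q^n_i\cap B)\cup\{y^n_{j,\alpha}\mid j<\theta,\ \alpha<\min(\rho_i,\rho_j)\}$.
\end{enumerate}
Here sets with superscript $-1$ are empty. Let $B_i=\bigcup_nY^n_i$. By (4),
\[B_i=\{y^n_{j,\alpha}\mid n<\omega,\ j<\theta,\ \alpha<\min(\rho_i,\rho_j)\}.\]
So the $B_i$ form a continuous chain of closed sets with union $B$.

The model $Q_i=\bigcup_nQ^n_i$ is $\nu$-saturated. We have $Q_i\cap B\subseteq B_i$ by (4). We also have $B_i\subseteq Q_i$, because $Y^n_i\subseteq Y^{n+1}_i\cap Y^{n+1}_{i+1}\subseteq Q^{n+1}_i$. By (3), $Q_i$ satisfies $(\dagger)$ for the tower formed by the $Y^n_{i+1}$ and $N^n_{i+1}$. Claim \ref{tower} gives $Q_i\perp_{B_i}B_{i+1}$, so $B_i\unlhd B_{i+1}$.
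\end{proof}

\begin{corollary}\label{primary}
Every good set of size at least $\nu$ has a primary model.
\end{corollary}

\begin{proof}
We induct on the size $\lambda$, noting that closed subsets of a good set are good. If $\lambda$ is regular, apply Lemma \ref{regular} to a filtration by closed sets, with $A$ the whole set. When $\lambda=\nu$, the models $N_\alpha$ have size at most $\chi$, so their union is primary by Claim \ref{tower}. When $\lambda>\nu$, use Claim \ref{build}. If $\lambda$ is singular, use Lemma \ref{singular} and Claim \ref{build}.
\end{proof}

It remains to start the induction for sets of the form $M\cup\{a\}$. This is where splitting is used.

\begin{claim}\label{first}
If $|M|=\chi$ and $a\equiv_Wb$ for all $W\prec M$ of size $\mu$, then $a\equiv_Mb$.
\end{claim}

\begin{proof}
We may assume that $a\notin M$. Take continuous chains $M_\alpha\prec P_\alpha$, $\alpha<\chi$, of models of size $\mu$, with $M=\bigcup M_\alpha$ and $P_{\alpha+1}$ universal over $P_\alpha$. Call a limit $\delta<\chi$ \emph{bad} if there is $b_\delta$ with $b_\delta\equiv_{M_\alpha}a$ for all $\alpha<\delta$ but $b_\delta\not\equiv_{M_\delta}a$.

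Suppose that stationarily many $\delta$ are bad. By superstability and Fodor's lemma, there is $\alpha$ such that $\gtp(b_\delta/P_\delta)$ does not split over $P_\alpha$ for stationarily many of them. By stability in $\mu$, two of these, $\delta<\delta'$, satisfy $b_\delta\equiv_{P_{\alpha+1}}b_{\delta'}$. Fact \ref{facts}(3) gives $b_\delta\equiv_{M_\delta}b_{\delta'}\equiv_{M_\delta}a$, a contradiction.

Passing to a club, we may assume that no $\delta$ is bad. Let $B_\alpha=M_\alpha\cup\{a\}$. For a limit $\delta$, a map on $B_\delta$ that is elementary on each earlier $B_\alpha$ is elementary on $M_\delta$. After composing with an automorphism it fixes $M_\delta$, and then it is elementary because $\delta$ is not bad. So Lemma \ref{regular} applies with $A=M$. Hence $\{B_\alpha\mid\alpha<\chi\}$ glues, and $\id_M\cup\{(a,b)\}$ is elementary.
\end{proof}

Fix a model $M$ and $a\notin M$. For finite $u\subseteq M$, choose $\chi$-saturated models $N_u\supseteq u$ of size $\chi$, increasing with $u$. For $Y\subseteq M$ let $N_Y=\bigcup\{N_u\mid u\in[Y]^{<\omega}\}$, which is $\chi$-saturated by Fact \ref{facts}(2). Say that a type is \emph{based on $u$} if it does not split over some $P\prec N_u$ of size $\mu$. The next claim uses the familiar arguments for local character and transitivity; compare \cite{Va1, VV}.

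\begin{claim}\label{based}
Every $t\in\gS(N_Y)$ is based on some finite $u\subseteq Y$.
\end{claim}

\begin{proof}
First let $N$ be the union of a chain $\seq{N_i\mid i<\theta}$ of $\chi$-saturated models, with $\theta$ regular, and let $t\in\gS(N)$. We show that $t$ does not split over some model of size $\mu$ contained in some $N_i$.

Suppose that $\theta\leq\mu$ and this fails. Build a continuous chain of models $P_i\prec N_i$ of size $\mu$, together with models $W_i\prec N$ of size $\mu$ such that $t\rest W_i$ splits over $P_i$. Choose $P_{i+1}$ universal over $P_i$ and including $N_{i+1}\cap\bigcup_{j\leq i}W_j$. Then $\bigcup_iP_i$ includes every $W_j$, so the restriction of $t$ to it splits over every $P_j$. This contradicts superstability. If $\theta>\mu$, apply the case just proved to the constant $\omega$-chain $N$. The resulting submodel lies in some $N_i$.

Now we induct on $|Y|$. For finite $Y$, use a constant chain. Otherwise write $Y$ as the union of a chain of smaller sets. Then $t$ does not split over some $P_1\prec N_{Y'}$ of size $\mu$, where $Y'\subseteq Y$ and $|Y'|<|Y|$. By induction, $t\rest N_{Y'}$ does not split over some $P_0\prec N_u$ of size $\mu$, with $u\subseteq Y'$ finite. Enlarging $P_1$, we may assume that $P_0\prec P_1$.

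If $t$ splits over $P_0$, then so does $t\rest W$ for some $W$ of size $\mu$ with $P_1\prec W\prec N_Y$. Let $k:W\to N_{Y'}$ be a strong embedding over $P_1$. Then $t\rest k[W]=k(t\rest W)$ splits over $P_0$, a contradiction.
\end{proof}

\begin{claim}\label{start}
There is a closure function on $M$ whose closed sets are models, with the following property. If $X$ is closed, $|X|\leq\chi$, and $b\equiv_{\cl(u)}a$ for all finite $u\subseteq X$, then $b\equiv_Xa$.
\end{claim}

\begin{proof}
Let $u\subseteq M$ be finite and $s\in\gS(N_u)$. Call a model $W\prec M$ of size $\mu$ a \emph{witness} for $(u,s)$ if some $t\in\gS(N_{u\cup W})$ extends $s$, is based on $u$, and satisfies $t\rest W\neq\gtp(a/W)$. Any two extensions of $s$ to $N_{u\cup W}$ that are based on $u$ agree on $W$, by Fact \ref{facts}(3) applied to a common enlargement of their bases. So if $W$ is a witness, then every such extension disagrees with $\gtp(a/W)$.

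For each $u$ there are at most $\chi$ types $s$. Choose $c$ so that closed sets are models and $c(u)$ includes a witness for every $(u,s)$ that has one.

Let $X$ and $b$ be as in the statement, and suppose that $b\not\equiv_Xa$. By Claim \ref{first}, $b\not\equiv_Wa$ for some $W\prec X$ of size $\mu$. By Claim \ref{based}, $t=\gtp(b/N_X)$ is based on some finite $u\subseteq X$. Thus $W$ is a witness for $(u,t\rest N_u)$, and so there is a witness $W'\subseteq c(u)\subseteq X$. Then $t\rest W'\neq\gtp(a/W')$, contrary to $b\equiv_{\cl(u)}a$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $a\equiv_Wb$ for all $W\prec M$ of size $\mu$. We may assume that $a\notin M$. Give $M\cup\{a\}$ a closure function whose closed sets are those of Claim \ref{start} with $a$ added. We prove by induction on $\lambda=|X|$ that, for every closed $X$, the family $\{\cl(u)\mid u\in[X]^{<\omega}\}$ glues.

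Let $\lambda\leq\chi$. A map on $X$ that is elementary on each $\cl(u)$ is elementary on the model $X\cap M$. We may therefore assume that it fixes $X\cap M$, and Claim \ref{start} applies.

Let $\lambda\geq\nu$. The induction hypothesis implies that $X$ is $\lambda$-good, since the closure of a finite subset of a directed union of closed sets lies in one of them. It also shows that it is enough to write $X$ as the union of a chain of smaller closed sets that glues. If $\lambda$ is regular, apply Lemma \ref{regular} to any filtration by closed sets, with $A=X\cap M$. Its second hypothesis holds because a chain of models glues. If $\lambda$ is singular, Corollary \ref{primary} and Lemma \ref{singular} give a chain that carries a tower by Claim \ref{build}. This chain glues by Claim \ref{tower}(1).

Finally, each $\cl(u)$ has size at most $\chi$, so $\id_M\cup\{(a,b)\}$ is elementary on it by Claim \ref{first}. Taking $X=M\cup\{a\}$, we conclude that $a\equiv_Mb$.
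\end{proof}

Corollary \ref{stable} and Theorem C leave the following open.

\begin{question}\label{q}
Is Theorem C provable in ZFC? Does $V=L$ imply that an AEC with amalgamation that is stable in all sufficiently large cardinals is eventually tame?
\end{question}

\end{document}
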